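\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\theoremstyle{remark}
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ad}{ad}
\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\at}{\tilde a}
\renewcommand{\geq}{\geqslant}

\title[Jacobi identities for higher derived brackets]
{A short proof of the Jacobi identities for higher derived brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Voronov's theorem identifies the Jacobiators of the higher derived
brackets of an odd element $\D$ with the higher derived brackets of
$\D^2$. We show that the identity with $n$ arguments is a coefficient
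of the identity with no arguments, applied to the image of $\D$ under
a product of $n$ infinitesimal automorphisms. The proof is a chain of
three equalities. It needs no polarization, binomial sums, power
series or coalgebras, and it does not use the symmetry of the
brackets. The same chain gives Voronov's theorems on arbitrary
derivations and on the cocylinder.
\end{abstract}

\maketitle

\noindent{\small\textbf{Keywords:} Higher derived bracket,
$L_\infty$-algebra, Jacobiator, Lie superalgebra, dual numbers}

\section{Introduction}

In an $L_\infty$-algebra, as defined by Lada and Stasheff~\cite{LS},
the Jacobi identity is replaced by an infinite sequence of relations,
each a signed sum over shuffles. Checking them directly is laborious,
so constructions that guarantee them are valuable. A widely used one
is due to Th.~Voronov~\cite{V1}. It starts from a Lie superalgebra, a
projector $P$ whose image is an Abelian subalgebra and whose kernel
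is a subalgebra, and an odd element $\D$. It produces the operations
\[
 \{a_1,\ldots,a_n\}_\D=P[\ldots[[\D,a_1],a_2],\ldots,a_n]
\]
on the image of $P$. The main theorem of~\cite{V1} says that their
$n$-th Jacobiator is $\{a_1,\ldots,a_n\}_{\D^2}$ for every $n\geq0$.
Neither $\D^2=0$ nor $P\D=0$ is assumed.

In this paper we give a short proof of that theorem in its full
generality. For $n=0$ it reads $P(\D^2)=P[\D,P\D]$ and is immediate
from the hypotheses. This equality persists when $P$ is replaced by
$Pg$, where $g$ is any automorphism fixing the image of $P$
pointwise. For a suitable $g$, depending on $n$ parameters of square
zero, one coefficient of the new equality is the $n$-th identity,
with all its signs.

Section~\ref{secsetup} contains the definitions and
Section~\ref{secmain} the whole proof. No result from the literature
is used. Section~\ref{secex} illustrates the proof by examples. In
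Section~\ref{secder} we deduce the two further theorems announced
in~\cite{V1} and proved in~\cite{V2}. In Section~\ref{secdisc} we
compare the argument with earlier ones and name the sources of its
ingredients, the nearest being~\cite{V1,Be,FZ}.

\medskip
\textit{Terminology and notation.} All spaces are
$\mathbb Z_2$-graded, and $\at$ is the parity of $a$. The scalars may
be any commutative ring containing $\frac12$, and there are no
finiteness assumptions. For odd $x$ we put $x^2=\frac12[x,x]$.

\section{Setup and preliminaries}\label{secsetup}

Throughout, $L$ is a Lie superalgebra and $P\colon L\to L$ is an even
linear map such that $P^2=P$ and, for all $x,y\in L$,
\begin{gather}
 [Px,Py]=0, \label{abelian}\\
 P[x,y]=P[Px,y]+P[x,Py]. \label{distrib}
\end{gather}
Put $V=P(L)$ and $K=\Ker P$. Given~\eqref{abelian}, the difference of
the two sides of~\eqref{distrib} is $P[x-Px,\,y-Py]$.
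So~\eqref{distrib} says that $K$ is a subalgebra.

Write $N=\{1,\ldots,n\}$. Given $a_1,\ldots,a_n$ and a subset
$S=\{i_1<\dots<i_k\}$ of $N$, let $a_S$ stand for the list
$a_{i_1},\ldots,a_{i_k}$, which may be empty.

\begin{de}
Suppose that a space carries an odd $k$-linear operation, written
with braces, for each $k\geq0$. Its \emph{$n$-th Jacobiator} is given
on homogeneous arguments by
\begin{equation}\label{jacobiator}
 J^n(a_1,\ldots,a_n)
 =\sum_{S\sqcup T=N}(-1)^{\alpha(S,T)}\bigl\{\{a_S\},a_T\bigr\},
\end{equation}
where $\alpha(S,T)$ is the sum of $\at_i\at_j$ over all $i\in S$,
$j\in T$ with $i>j$. The space is an \emph{$L_\infty$-algebra} if the
operations are graded symmetric and all $J^n$ vanish.
\end{de}

The pairs $(S,T)$ are the shuffles, and $(-1)^{\alpha(S,T)}$ is the
Koszul sign. Thus these are the conventions of~\cite{V1}.

\section{Main theorem}\label{secmain}

\begin{de}
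The \emph{derived brackets} of an element $x\in L$ are the operations
\[
 \{a_1,\ldots,a_n\}_x=P[\ldots[[x,a_1],a_2],\ldots,a_n],
 \qquad a_i\in V,\quad n\geq0.
\]
For odd $x$, their Jacobiators are denoted by $J^n_x$.
\end{de}

\begin{thm}[Voronov {\cite[Theorem~1]{V1}}]\label{main}
For every odd $\D\in L$, every $n\geq0$ and all $a_1,\ldots,a_n\in V$,
\[
 J^n_\D(a_1,\ldots,a_n)=\{a_1,\ldots,a_n\}_{\D^2}.
\]
\end{thm}

\begin{proof}
We may take the $a_i$ homogeneous. Adjoin to the scalars
supercommuting variables $\e_1,\ldots,\e_n$, with $\e_i$ of the same
parity as $a_i$ and $\e_i^2=0$. The resulting ring $\Lambda$ has the
basis $\e_S=\e_{i_k}\cdots\e_{i_1}$, where
$S=\{i_1<\dots<i_k\}\subset N$. Extend $P$ and the bracket to
$L\otimes\Lambda$ by the usual sign rule, so that \eqref{abelian}
and~\eqref{distrib} still hold. Put
\[
 g=g_n\cdots g_1,\qquad g_i(x)=x+[x,a_i\e_i].
\]
Each $g_i$ preserves the bracket, because $[\,\cdot\,,a_i\e_i]$ is an
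even derivation and the bracket of two of its values contains
$\e_i^2$. Each $g_i$ fixes $V\otimes\Lambda$ pointwise,
by~\eqref{abelian}. Hence
\begin{equation}\label{key}
 Pg(\D^2)=\tfrac12P[g\D,g\D]=P[g\D,Pg\D]=Pg[\D,Pg\D],
\end{equation}
where the middle equality is~\eqref{distrib} for the odd element
$x=y=g\D$.

For $x\in L$ and $\lambda\in\Lambda$ we have
$[x\lambda,a_i\e_i]=[x,a_i]\,\e_i\lambda$, with no sign since
$a_i\e_i$ is even. Multiplying out $g$ therefore gives
$Pg(x\lambda)=\sum_S\{a_S\}_x\,\e_S\lambda$, and~\eqref{key} becomes
\[
 \sum_{S}\{a_S\}_{\D^2}\,\e_S
 =\sum_{S,T}\bigl\{\{a_S\}_\D,a_T\bigr\}_\D\,\e_T\e_S .
\]
The product $\e_T\e_S$ is zero if $S$ and $T$ meet, and is
$(-1)^{\alpha(S,T)}\e_{S\cup T}$ otherwise. Comparing the
coefficients of $\e_N$ gives the theorem.
\end{proof}

\begin{cor}
If $\D^2=0$, then $V$ with the derived brackets of $\D$ is an
$L_\infty$-algebra. If only $[\ldots[\D^2,a_1],\ldots,a_{r+1}]=0$ for
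all $a_i\in V$, then $J^n_\D=0$ for all $n>r$.
\end{cor}

\begin{proof}
The Jacobiators in question vanish by Theorem~\ref{main}. The
brackets are symmetric because, for $x\in L$ and $a,b\in V$,
\[
 [[x,a],b]-(-1)^{\at\tilde b}[[x,b],a]=[x,[a,b]]=0. \qedhere
\]
\end{proof}

\section{Examples}\label{secex}

\begin{ex}
Let $n=2$, with arguments $a,b$. The choices
$S=\{1,2\}$, $\{1\}$, $\{2\}$, $\varnothing$, with $T$ complementary,
give $\e_T\e_S=\e_2\e_1$, $\e_2\e_1$, $\e_1\e_2$, $\e_2\e_1$
respectively. So the coefficient of $\e_2\e_1$ in~\eqref{key} is
\[
 \{a,b\}_{\D^2}=\{\{a,b\}\}+\{\{a\},b\}
 +(-1)^{\at\tilde b}\{\{b\},a\}+\{P\D,a,b\},
\]
where the brackets on the right are those of $\D$.
\end{ex}

\begin{ex}
Let $L$ consist of the polynomial vector fields on a
finite-dimensional superspace $V$, and let $P$ be evaluation at the
origin. Then $g$ is a translation, and $Pg$ is evaluation at the
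infinitely near point $-\sum a_i\e_i$. Formula~\eqref{key} says that,
at this point as at the origin, the square of an odd vector field is
its derivative along its own value.
\end{ex}

\begin{ex}\label{exkoszul}
Let $L=\End A$ for a unital supercommutative algebra $A$, and let
$Px$ be multiplication by $x(1)$. The derived brackets are the higher
Koszul brackets. Here $g(x)=u^{-1}xu$ with $u=\prod(1+a_i\e_i)$, so
that $Pg\D$ is the odd element $b=u^{-1}\D(u)$. Formula~\eqref{key}
takes the form
\[
 u^{-1}\D^2(u)=u^{-1}\bigl(\D(bu)+b\,\D(u)\bigr),
\]
which can be seen directly from $bu=\D(u)$ and $b^2=0$.
\end{ex}

\section{Case of arbitrary derivations}\label{secder}

Let $\mathfrak d$ be the Lie superalgebra of the derivations of $L$
that preserve $K$. Form the semidirect product
$\hat L=\mathfrak d\ltimes L$, in which $[d,x]=dx$, and extend $P$ by
zero on $\mathfrak d$. The image of $P$ is still $V$, and its kernel
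$\mathfrak d\oplus K$ is a subalgebra. So \eqref{abelian}
and~\eqref{distrib} hold in $\hat L$. For $d\in\mathfrak d$ the
bracket with no arguments is zero, and
\[
 \{a_1,\ldots,a_n\}_d=P[\ldots[da_1,a_2],\ldots,a_n],\qquad n\geq1.
\]
Theorem~\ref{main} for $\hat L$ and $\D=d$ is the following
statement. (For this way of adjoining a derivation, see Akman and
Ionescu~\cite{AI}.)

\begin{thm}[Voronov \cite{V1,V2}]\label{thmder}
If $d$ is an odd derivation of $L$ preserving $K$, then
$J^n_d(a_1,\ldots,a_n)=\{a_1,\ldots,a_n\}_{d^2}$ for all $n\geq1$.
\qed
\end{thm}

Suppose in addition that $d^2=0$, and let $\Pi$ denote parity
reversion. Following~\cite{V1}, define odd symmetric brackets on the
cocylinder $W=\Pi L\oplus V$ by
\begin{align*}
 \{\Pi x\}&=-\Pi dx+Px, &
 \{\Pi x,a_1,\ldots,a_k\}&=\{a_1,\ldots,a_k\}_x,\\
 \{\Pi x,\Pi y\}&=(-1)^{\tilde x}\Pi[x,y], &
 \{a_1,\ldots,a_k\}&=\{a_1,\ldots,a_k\}_d,
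\end{align*}
for $x,y\in L$, $a_i\in V$ and $k\geq1$. Every bracket not determined
from these by symmetry is zero.

\begin{thm}[Voronov \cite{V1,V2}]\label{thmcocyl}
With these brackets, $W$ is an $L_\infty$-algebra.
\end{thm}

\begin{proof}
Take homogeneous $w_1,\ldots,w_n\in W$, and form $\Lambda$ with
$\e_i$ of the parity of $w_i$. Extend the brackets to
$W\otimes\Lambda$ by the sign rule. With
$\Pi(x\lambda)=(\Pi x)\lambda$, their defining formulas remain valid.
The elements $\eta_i=w_i\e_i$ are even, so $\{\eta_S\}=\{w_S\}\e_S$
and $\{w\lambda,\eta_T\}=\{w,w_T\}\e_T\lambda$. Thus
$J^n(w_1,\ldots,w_n)$ is the coefficient of $\e_N$ in
\[
 \sum_T\{B,\eta_T\},\qquad\text{where}\quad B=\sum_S\{\eta_S\}.
\]
Write $\eta_i=\Pi x_i+a_i\e_i$, with $x_i\in L\e_i$ odd and
$a_i\in V$. Define $g$ on $\hat L\otimes\Lambda$ from the $a_i$ as
before, and put $X=\sum x_i$ and $D=d+X$. Since $\e_i^2=0$, we have
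$D^2=dX+\sum_{i<j}[x_i,x_j]$, and the defining formulas give
\begin{gather*}
 B=-\Pi(D^2)+PgD,\\
 \sum_T\{\Pi y,\eta_T\}=-\Pi[D,y]+Pgy,\qquad
 \sum_T\{b,\eta_T\}=Pg[D,b]
\end{gather*}
for even $y\in L\otimes\Lambda$ and odd $b\in V\otimes\Lambda$.
Consequently
\[
 \sum_T\{B,\eta_T\}=\Pi[D,D^2]-Pg(D^2)+Pg[D,PgD].
\]
The last two terms cancel by~\eqref{key}, whose derivation applies to
any odd element of $\hat L\otimes\Lambda$. Finally,
$[D,D^2]=d(X^2)+[X,dX]+[X,X^2]$ is zero. Indeed, $d(X^2)=-[X,dX]$ by
the Leibniz rule, and $[X,X^2]=0$ by the Jacobi identity for the
triples $x_i,x_j,x_k$ with $i<j<k$.
\end{proof}

\section{Discussion}\label{secdisc}

Binary derived brackets are due to Kosmann-Schwarzbach~\cite{KS},
following an idea of Koszul. The higher Jacobi identities in the
setting of Example~\ref{exkoszul} were established by Bering,
Damgaard and Alfaro~\cite{BDA}. The general construction and all
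three theorems above are Voronov's. Our contribution concerns only
the proofs.

The shortest earlier proof of Theorem~\ref{main} known to us is the
original one~\cite{V1}. It first uses the symmetry of the brackets
and of the Jacobiators to pass, by polarization, to coinciding even
arguments $\xi$. This step requires odd constants and division by
$n!$. It then counts shuffles by binomial coefficients, applies the
Leibniz formula for powers of $\ad\xi$ twice, and matches the terms
in pairs, separately for odd and even $n$. One can shorten that
calculation by summing over $n$ and working with $e^{-\ad\xi}$, but
this keeps symmetry and polarization and adds formal series. The
proof in Section~\ref{secmain} keeps only the extension of scalars
and the case $n=0$. The Leibniz rule is needed to first order only,
and the shuffles and their signs come from multiplying two monomials.

Other proofs obtain the theorem within a larger theory.
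Bandiera~\cite{Ba} uses homotopy transfer and the classification of
$L_\infty$-extensions, and Bordemann~\cite{Bo} uses Verma modules
over the universal enveloping algebra. Their methods also cover a
non-Abelian $V$. Ours does not, because the last equality
in~\eqref{key} requires $g$ to fix $V$. In~\cite{V2},
Theorem~\ref{thmder} is proved by a longer binomial calculation, and
Theorem~\ref{thmcocyl} by cases according to the number of arguments
in $\Pi L$.

Each ingredient of our argument has a precedent. The case $n=0$ is
checked at the end of Voronov's proof, where it is not used to derive
the other cases. Twisted projectors $P\circ e^{[\,\cdot\,,\Phi]}$,
with $\Phi\in V$ even, are used by Fr\'egier and Zambon~\cite{FZ},
who apply Voronov's theorem to them in deformation problems. In
characteristic zero, our $Pg$ is their projector for
$\Phi=\sum a_i\e_i$. For Koszul brackets, Bering~\cite[Section~3]{Be}
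proves the identity by polarization and the generating function
$e^{-a}\D e^{a}$. Example~\ref{exkoszul} is a square-zero form of
that argument; see also Markl's proof by twisting~\cite{Ma}. Reading
off a multilinear expression as the coefficient of a product of
parameters is standard (see~\cite[Section~2]{Be}), and so is the fact
that a derivation gives an automorphism over the dual numbers. What
we have not found in the literature is the combination of these
devices that reduces the general theorem to its case $n=0$.

\end{document}
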